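\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}

\title[CR-mappings of Fuchsian type hypersurfaces]
{Analyticity of CR-mappings of Fuchsian type hypersurfaces in $\C^2$
by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebenfelt, Kossovskiy and Lamel proved that smooth and formal
CR-equivalences of a Fuchsian type hypersurface in $\C^2$ are analytic. We
give a short proof of their theorem. Coordinates are chosen so that the map
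is tangent to the identity to high order, and then only the linear part of
the mapping equation has to be examined. The proof uses just five of the
inequalities that define the Fuchsian type.
\end{abstract}

\maketitle

\section{Introduction}

Must a smooth CR-diffeomorphism between real-analytic Levi-nonflat
hypersurfaces in $\C^2$ be analytic, that is, extend holomorphically to a
neighborhood? The answer is yes at Levi-nondegenerate points, by Lewy
\cite{lewy} and Pinchuk \cite{pinchuk}, and at all points of finite type, by
Baouendi, Jacobowitz and Treves \cite{bjt}. At a point of infinite type the
hypersurface contains a complex curve $X$, and the answer depends on the
hypersurface. In the $1$-nonminimal case, Ebenfelt \cite{eb} proved that
smooth equivalences are analytic, and Juhlin and Lamel \cite{jl} that formal
ones converge. Both statements fail in general, by examples of
Kossovskiy--Lamel \cite{nonanalytic} and Kossovskiy--Shafikov
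\cite{divergence}. Ebenfelt, Kossovskiy and Lamel \cite{source} showed that
both hold for hypersurfaces of \emph{Fuchsian type}. The purpose of this
paper is to give a simpler proof of their result.

We first describe the hypersurfaces. Holomorphic coordinates $(z,w)$,
$w=u+iv$, centered at a point $p$ of a real-analytic hypersurface $M$ are
\emph{admissible} if $M$ has the equation
\begin{equation}\label{adm}
v=\tfrac12u^m\psi(z,\bar z,u),\qquad
\psi=\epsilon z\bar z+\sum_{k,l\ge2}h_{kl}(u)z^k\bar z^l,
\end{equation}
with $m\ge1$ and $\epsilon=\pm1$. Then $X=\{w=0\}$, and
$h_{lk}=\bar h_{kl}$ because $\psi$ is real.

\begin{definition}[\cite{ekl,source}]
$M$ is of \emph{Fuchsian type} at $p$ if, in admissible coordinates,
\begin{equation}\label{fuchs}
\begin{aligned}
&\ord h_{22}\ge m-1,\qquad \ord h_{23}\ge 2m-2,\qquad \ord h_{33}\ge 2m-2,\\
&\ord h_{2l}\ge 2m-l+2\quad(4\le l\le 2m+1),\\
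&\ord h_{kl}\ge 2m-k-l+5\quad(k,l\ge3,\ \ 7\le k+l\le 2m+4).
\end{aligned}
\end{equation}
\end{definition}

We shall need only the following five of these inequalities:
\begin{equation}\label{five}
\ord h_{22}\ge m-1,\qquad
\ord h_{23},\ \ord h_{24},\ \ord h_{33},\ \ord h_{34}\ \ge\ 2m-2.
\end{equation}
We say that $M$ \emph{satisfies \eqref{five} at $p$} if they hold in some
admissible coordinates at $p$. This is the case at every point of Fuchsian
type, so the next three theorems contain Theorems 1--3 of \cite{source}.

\begin{theorem}\label{smooth}
Suppose that $M,M^*\subset\C^2$ are real-analytic hypersurfaces and that $M$
satisfies \eqref{five} at $p$. Every $C^\infty$ CR-diffeomorphism from a
neighborhood of $p$ in $M$ onto an open subset of $M^*$ extends
holomorphically to a neighborhood of $p$ in $\C^2$.
\end{theorem}

As in \cite{source}, the conclusion propagates along the complex curve.

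\begin{theorem}\label{propag}
Suppose that $M,M^*\subset\C^2$ are real-analytic hypersurfaces, and that $U$
is an open set in which the infinite type points of $M$ form a connected
complex curve $X$. If $M$ satisfies \eqref{five} at one point of $X$, then
every $C^\infty$ CR-diffeomorphism from $M\cap U$ onto an open subset of
$M^*$ is analytic on all of $M\cap U$.
\end{theorem}

Both results are deduced from their formal counterpart.

\begin{theorem}\label{formal}
Suppose that $M,M^*\subset\C^2$ are real-analytic hypersurfaces and that $M$
satisfies \eqref{five} at $p$. Every invertible formal map
$(M,p)\to(M^*,p^*)$ converges.
\end{theorem}

\begin{remark}
Kossovskiy and Lamel \cite{analytic} proved the corresponding statements for
\emph{infinitesimal} automorphisms of a hypersurface \eqref{adm}. Their
hypothesis (we quote the arXiv version) is \eqref{five} with $3m-3$ in place
of $2m-2$ for $h_{24}$ and $h_{34}$. The longer list \eqref{fuchs} serves in
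\cite{source} to control the nonlinear terms that arise for general maps.
The theorems above show that the extra conditions can be dropped.
\end{remark}

Let us compare the two proofs. In \cite{source}, both hypersurfaces are put
in admissible form, and the Fuchsian condition is shown to be invariant
(Theorem 4 there). The mapping problem is reduced to a nonlinear system of
singular ODEs. The key step is then a lower bound for the vanishing orders of
all the Taylor coefficients of this system (Proposition 4.3 there, followed
by Corollary 4.4 and Lemma 4.5).

We need neither the invariance nor these bounds. We take a long Taylor
polynomial of the map as the coordinate system for $M^*$, so that the map is
tangent to the identity to high order. All nonlinear terms are then
negligible for a single reason: they are at least quadratic. What remains is
to look at eight explicit linear forms. No vanishing conditions have to be
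verified for $M^*$.

The framework is not new. The singular ODE attached to $M$ is due to
Kossovskiy, Shafikov and Lamel \cite{ks,analytic}. The reduction to Cauchy
data on $\{z=0\}$ comes from \cite{kls,ekl}, and the use of Briot--Bouquet
systems from \cite{eb,source}. Our linear forms come from Lie's determining
equations, which are the tool of \cite{analytic}. Subtracting a Taylor
polynomial so that only the linearization matters is a classical device for
formal solutions of ODEs; see Malgrange \cite{malgrange}, and also \cite{gg}.
A subtraction of this kind occurs in \cite{source} too, after the nonlinear
estimates. Our point is that making it first, as a change of coordinates,
removes the need for them. All the facts we use about the associated ODE and
about Briot--Bouquet systems are proved below.

\section{Preliminaries}

\subsection{Infinite type hypersurfaces and their second order ODEs}
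\label{ss:ode}
Write $\chi,\tau$ for the complexified variables $\bar z,\bar w$. Solving
\eqref{adm} for $w$, we obtain the equation of the complexification $M^{\C}$
in the form
\begin{equation}\label{theta}
w=\Theta(z,\chi,\tau)=\tau+\tau^mz\chi\,\theta(z,\chi,\tau),
\qquad\theta(0)\ne0.
\end{equation}
The Segre varieties of $M$ are the graphs of the functions
$z\mapsto\Theta(z,\chi,\tau)$. They are invariant under biholomorphisms, and
$\Theta(z,\chi,\bar\Theta(\chi,z,w))=w$; see \cite{ber}.

The following construction applies to every hypersurface of the form
\eqref{theta}. Use $(z,\chi,\tau)$ as coordinates on $M^{\C}$, let $D$ be the
derivative in $z$ at fixed $\chi,\tau$, and put $\zeta=Dw/w^m$. By
\eqref{theta}, the quotients $w/\tau$ and $\zeta/\chi$ are units of
$\C\{z,\chi,\tau\}$. So $(z,w,\zeta)$ are also coordinates on $M^{\C}$, and
\begin{equation}\label{ode}
Dw=w^m\zeta,\qquad D\zeta=\Psi(z,w,\zeta)
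\end{equation}
for a function $\Psi$ holomorphic near $0$. This is the \emph{associated
ODE}. The Levi determinant is the Jacobian of $(w,Dw)$ with respect to
$(\chi,\tau)$, which is $w^m$ times a unit. Hence $M\setminus X$ is
Levi-nondegenerate near $0$.

Throughout the paper, \emph{a dot denotes the operator $w^m\partial_w$}, a
prime denotes $d/dw$, and $O(N)$ stands for terms of total degree at least
$N$.

\subsection{Briot--Bouquet systems}
The first half of the next lemma is classical. For the second half compare
\cite{eb} and \cite[Proposition 5.1]{source}, whose argument we follow.

\begin{lemma}\label{bb}
Let $R$ be a $\C^n$-valued holomorphic function near $0\in\C\times\C^n$.
Every formal solution of
\[
wY'=R(w,Y),\qquad Y(0)=0,
\]
converges. Every $C^\infty$ solution on a real neighborhood of $0$ is
real-analytic at $0$.
\end{lemma}

\begin{proof}
Write $Y=\sum_{k\ge1}\gamma_kw^k$ and $R=AY+\tilde R$, where $A=R_Y(0,0)$.
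Then $(k-A)\gamma_k$ is the coefficient of $w^k$ in $\tilde R(w,Y)$, which
involves only $\gamma_1,\dots,\gamma_{k-1}$. Choose $k_0$ such that
$\|(k-A)^{-1}\|\le1$ for $k>k_0$, in the maximum norm. In $\tilde R$ replace
each Taylor coefficient by its modulus and each entry of $Y$ by $t$, and let
$S(w,t)$ be the sum of the resulting components. Since $S(0,0)=S_t(0,0)=0$,
the equation $t=\sum_{k\le k_0}\|\gamma_k\|w^k+S(w,t)$ has a holomorphic
solution $t=\sum_{k\ge1}t_kw^k$. By induction $\|\gamma_k\|\le t_k$, so $Y$
converges.

If $Y$ is a smooth solution, its Taylor series therefore converges to a
solution $\hat Y$. The difference $Z=Y-\hat Y$ is flat at $0$, and
$|wZ'|\le C|Z|$ near $0$ in the Euclidean norm. So on each side of $0$ the
function $|w|^{-2C}|Z|^2$ does not increase with $|w|$. It tends to $0$ as
$w\to0$, and hence $Z=0$.
\end{proof}

\section{The mapping problem near the identity}\label{s:map}

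Let $M$ be given by \eqref{adm}. A formal equivalence converges if and only
if its inverse does. We may therefore consider an invertible formal map
$H=(F,G)\colon(M^*,p^*)\to(M,0)$, where $M^*$ is a real-analytic
hypersurface.

\begin{lemma}\label{prep}
Let $N\ge m+3$. There are holomorphic coordinates centered at $p^*$ in which
$H=\id+O(N)$, the series $G-w$ is divisible by $w^m$, and $M^*$ has the form
\eqref{theta}.
\end{lemma}

\begin{proof}
Take as coordinates the components of the Taylor polynomial of $H$ of degree
$N$. Then $H=\id+O(N)$, so the equations of $M^*$ and $M$ agree up to $O(N)$.
In particular $M^*$ is given by $w=\Theta^*(z,\bar z,\bar w)$ with
$\Theta^*(z,0,\tau)=\tau+O(N)$, and it contains a real-analytic curve
$q_u=(0,u+i\eta(u))$ with $\eta=O(N)$. The map
\[
(z,w)\mapsto\bigl(z,\ \Theta^*(z,0,w-i\eta(w))\bigr)
\]
is $\id+O(N)$. For real $u$, it sends $(0,u)$ to $q_u$ and the line $\{w=u\}$
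to the Segre variety of $q_u$. After pulling back by this map we still have
$H=\id+O(N)$, and now $\Theta^*(z,0,\tau)=\tau$. The identity
$\Theta^*(z,\chi,\bar\Theta^*(\chi,z,w))=w$ at $z=0$ then gives
$\Theta^*(0,\chi,\tau)=\tau$.

That $H$ maps $M^*$ into $M$ means that
\begin{equation}\label{mapeq}
G(z,\Theta^*)=\Theta\bigl(F(z,\Theta^*),\bar F(\chi,\tau),
\bar G(\chi,\tau)\bigr),\qquad\Theta^*=\Theta^*(z,\chi,\tau).
\end{equation}
Setting $\chi=\tau=0$ gives $G(z,0)=0$. Thus $\tau$ divides
$\bar G(\chi,\tau)$, and by \eqref{theta}
\[
G(z,\Theta^*)\equiv\bar G(\chi,\tau)\pmod{\tau^m}.
\]
At $z=0$ this reads $\bar G(\chi,\tau)\equiv G(0,\tau)\equiv\tau$, so $w^m$
divides $G-w$. It follows that $G(z,\Theta^*)\equiv\tau\equiv G(z,\tau)$.
As $G_w(0)=1$, we get $\Theta^*\equiv\tau\pmod{\tau^m}$. So $\Theta^*-\tau$
is divisible by $\tau^mz\chi$. The quotient has the value $\theta(0)$ at $0$,
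because $N>m+2$.
\end{proof}

Fix such coordinates with $N=7m+2$, and let $\Psi,\Psi^*$ be the functions
\eqref{ode} for $M,M^*$. We describe $H$ by the two series
\begin{equation}\label{fg}
f=F-z,\qquad
g=\int_w^G\frac{ds}{s^m}:=\int_0^{(G-w)/w^m}\frac{dt}{(1+w^{m-1}t)^m}.
\end{equation}
Both are $O(6m+2)$. Inverting the last integral gives $G=\sigma(w,g)$, where
$\sigma$ is holomorphic near $0$ and $\sigma(w,g)=w+w^mg+O(g^2)$.

We now compute on the complexification of $M^*$, where $Dg=DG/G^m-\zeta$.
The operator $D$ annihilates $\bar F$ and $\bar G$. So, applying it twice to
\eqref{mapeq} and using the definition of $\Psi$, we find
\[
D\tilde\zeta=(1+Df)\,\Psi(F,G,\tilde\zeta),\qquad\text{where}\quad
\tilde\zeta=\frac{DG}{G^m\,DF}=\frac{\zeta+Dg}{1+Df}.
\]
Put $\nabla f=f_z+\zeta\dot f$ and
$\nabla^2f=f_{zz}+2\zeta\dot f_z+\zeta^2\ddot f$. Then $Df=\nabla f$ and
$D^2f=\nabla^2f+\Psi^*\dot f$, and likewise for $g$. Expanding $D\tilde\zeta$
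and solving for $\Psi^*$, we obtain the usual transformation rule for second
order ODEs:
\begin{equation}\label{rule}
\Psi^*=\frac{(1+\nabla f)^3\,
\Psi\Bigl(z+f,\sigma(w,g),\dfrac{\zeta+\nabla g}{1+\nabla f}\Bigr)
+(\zeta+\nabla g)\nabla^2f-(1+\nabla f)\nabla^2g}
{(1+f_z)(1+\dot g)-\dot fg_z}.
\end{equation}
Call $f,f_z,\dot f,f_{zz},\dot f_z,\ddot f$ and the same six derivatives of
$g$ the \emph{jet variables}. The right-hand side of \eqref{rule} is a
holomorphic function of $z,w,\zeta$ and the jet variables near $0$. It equals
$\Psi$ when the jet variables vanish, and its linear part in them is
\begin{equation}\label{lin}
\zeta\nabla^2f-\nabla^2g+(3\nabla f-f_z-\dot g)\Psi
+f\Psi_z+g\dot\Psi+(\nabla g-\zeta\nabla f)\Psi_\zeta.
\end{equation}
The only other fact we need about \eqref{rule} is the following. It holds
because $\nabla^2f$ and $\nabla^2g$ are multiplied by affine functions of
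$\zeta$.
\begin{equation}\label{shape}
\begin{gathered}
\text{The coefficients of $\zeta^0,\zeta^1$ do not involve
$\ddot f,\ddot g$;}\\
\text{the coefficients of $\zeta^2,\zeta^3$ do not involve
$f_{zz},g_{zz}$.}
\end{gathered}
\end{equation}

\section{The Fuchsian condition and convergence of formal mappings}

From now on $M$ satisfies \eqref{five}. Put $\delta=w^{m-1}$. For a function
$\beta(w)$ we have
\begin{equation}\label{dot}
w^m\partial_w(\delta^j\beta)=\delta^{j+1}\bigl(w\beta'+j(m-1)\beta\bigr).
\end{equation}
For a function of $(z,w)$, a numerical subscript denotes a $z$-derivative on
$\{z=0\}$. For example, $f_k(w)=\partial_z^kf(0,w)$.

\subsection{The Fuchsian condition for the associated ODE}
The next lemma plays the role of \cite[Proposition 4.2]{source}.

\begin{lemma}\label{transfer}
We have $\Psi=a\zeta^2+b\zeta^3+c\zeta^4+O(\zeta^5)$, where $a,b,c$ are
functions of $(z,w)$ with
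\[
a_0\in\delta\,\C\{w\},\qquad
a_1,a_2,b_0,b_1,b_2,c_0,c_1\in\delta^2\,\C\{w\}.
\]
\end{lemma}

\begin{proof}
On $M^{\C}$ put $u=(w+\tau)/2$ and $\psi=\psi(z,\chi,u)$, so that
$w=u+\frac i2u^m\psi$ and $\tau=u-\frac i2u^m\psi$. The function
\[
\rho=\int_\tau^w\frac{ds}{s^m}
=\int_{-i\psi/2}^{i\psi/2}\frac{dt}{(1+u^{m-1}t)^m}
=i\psi+O(u^{2m-2}\psi^3)
\]
satisfies $D\rho=\zeta$ and $D^2\rho=\Psi$. It has the form
$\rho=i\epsilon z\chi+z^2\chi^2r$ with $r$ holomorphic. With $\vartheta=zD$,
this gives
\[
\zeta/\chi=i\epsilon+z\chi(2+\vartheta)r,\qquad
\Psi/\chi^2=(1+\vartheta)(2+\vartheta)r.
\]
In particular $\zeta^2$ divides $\Psi$, which is all that is claimed if
$m=1$. For $m>1$ we compute modulo the $\vartheta$-invariant ideal
\[
I=(\tau^{2m-2},z^3,\chi^3,z^2\chi^2)=(\delta^2,z^3,\zeta^3,z^2\zeta^2).
\]
By \eqref{five} and $h_{lk}=\bar h_{kl}$, we have $r\equiv ih_{22}(u)$. The
functions $u,\tau,w$ differ by multiples of $\tau^m$, and
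$\ord h_{22}\ge m-1$. Hence $h_{22}(u)\equiv h_{22}(\tau)\equiv h_{22}(w)$
and $h_{22}(\tau)^2\equiv0$. Since $\vartheta h_{22}(\tau)=0$, we get
\[
\Psi/\zeta^2\equiv
\frac{2ih_{22}(\tau)}{(i\epsilon+2iz\chi h_{22}(\tau))^2}
\equiv-2ih_{22}(w)\pmod I .
\]
Now compare the coefficients of the eight monomials $z^k\zeta^l$ that lie
outside $I$.
\end{proof}

\subsection{The system on $\{z=0\}$}
Let $E^l(z,w)$ be the coefficient of $\zeta^l$ in $\Psi^*-\Psi$. It is a
convergent series. By \eqref{rule} and \eqref{lin},
\begin{equation}\label{four}
\begin{aligned}
E^0&=-g_{zz}+\cdots,\\
E^1&=f_{zz}-2\dot g_z+2ag_z+\cdots,\\
E^2&=2\dot f_z-\ddot g+a\dot g+\dot ag+a_zf+3bg_z+\cdots,\\
E^3&=\ddot f+a\dot f+b(2\dot g-f_z)+b_zf+\dot bg+4cg_z+\cdots.
\end{aligned}
\end{equation}
The omitted terms are holomorphic in $z,w$ and the jet variables, and at
least quadratic in the latter.

Adjoin to \eqref{four} the result of applying $w^m\partial_w$ to the first
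two equations and $\partial_z$ to the last two, and then set $z=0$. By
\eqref{shape}, the only unknowns in these eight equations are
\[
y=(f_0,f_1,g_0,g_1,\dot f_0,\dot f_1,\dot g_0,\dot g_1),\qquad
x=(f_2,g_2,\dot f_2,\dot g_2,\ddot f_0,\ddot f_1,\ddot g_0,\ddot g_1).
\]
The equations have the form
\begin{equation}\label{eight}
e(w)=L(w,x,y)+Q(w,x,y),
\end{equation}
where $e$ and $Q$ are holomorphic near $0$, $Q$ is at least quadratic in
$(x,y)$, and the components of $L$ are
\begin{align*}
L_1&=-g_2,\qquad L_2=-\dot g_2,\qquad L_3=f_2-2\dot g_1+2a_0g_1,\\
L_4&=\dot f_2-2\ddot g_1+[\,2a_0\dot g_1+2\dot a_0g_1\,],\\
L_5&=2\dot f_1-\ddot g_0+a_0\dot g_0+\dot a_0g_0+[\,a_1f_0+3b_0g_1\,],\\
L_6&=2\dot f_2-\ddot g_1+[\,a_0\dot g_1+\dot a_0g_1+a_1\dot g_0+\dot a_1g_0
      +a_2f_0+a_1f_1+3b_1g_1+3b_0g_2\,],\\
L_7&=\ddot f_0+[\,a_0\dot f_0+b_0(2\dot g_0-f_1)+b_1f_0+\dot b_0g_0
      +4c_0g_1\,],\\
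L_8&=\ddot f_1+[\,a_0\dot f_1+a_1\dot f_0+b_0(2\dot g_1-f_2)+2b_1\dot g_0
      +b_2f_0\\
   &\hspace{5cm}+\dot b_1g_0+\dot b_0g_1+4c_1g_1+4c_0g_2\,].
\end{align*}
The terms in square brackets will turn out to be negligible.

To treat formal and smooth maps together, let $\cA$ denote either $\C[[w]]$
or the ring of germs at $0$ of complex-valued $C^\infty$ functions of a real
variable $w$.

\begin{proposition}\label{key}
If $f_k,g_k\in w^{6m}\cA$ $(k=0,1,2)$ satisfy \eqref{eight}, then
$f_0,f_1,g_0,g_1\in\C\{w\}$.
\end{proposition}

\begin{proof}
Define $Y=(Y_1,\dots,Y_8)$, with entries in $w\cA$, by
\begin{equation}\label{weights}
g_0=\delta^3Y_1,\quad
(\dot g_0,g_1,f_0,f_1)=\delta^4(Y_2,\dots,Y_5),\quad
(\dot g_1,\dot f_0,\dot f_1)=\delta^5(Y_6,Y_7,Y_8).
\end{equation}
Let $\cR\subset\cA$ be the ring of all $R(w,Y(w))$ with $R$ holomorphic near
$0$. By Lemma \ref{bb}, it is enough to show that $wY_j'\in\cR$ for every
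$j$. By \eqref{dot} and \eqref{weights} this holds for $j=1,3,4,5$, and for
the other four indices it amounts to
\begin{equation}\label{goal}
\ddot g_0\in\delta^5\cR,\qquad
\ddot g_1,\ \ddot f_0,\ \ddot f_1\in\delta^6\cR.
\end{equation}

We first dispose of the nonlinear terms. The linear map $x\mapsto L(0,x,0)$
is invertible. Indeed, on its kernel $L_1,L_2,L_3$ give $g_2=\dot g_2=f_2=0$.
Then $L_5,L_7,L_8$ give $\ddot g_0=\ddot f_0=\ddot f_1=0$, and $L_4,L_6$ give
$\dot f_2=\ddot g_1=0$. By the implicit function theorem, \eqref{eight}
expresses $x$ as a holomorphic function of $(w,y,e)$ that vanishes when
$y=e=0$. The entries of $y$ lie in $\delta^3\cR$. The entries of $e$ are
holomorphic, and divisible by $w^{6m}$ because of \eqref{eight}, so they lie
in $\delta^6\cR$. Hence the entries of $x$ lie in $\delta^3\cR$, and those of
$Q$ lie in $\delta^6\cR$. We conclude that
\[
L_1,\dots,L_8\in\delta^6\cR.
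\]

It remains to count powers of $\delta$. By Lemma \ref{transfer}, $a_0$
carries one factor $\delta$ and each of the other seven coefficients carries
two. By \eqref{dot}, a dot on a coefficient adds one more. From $L_1$ and
$L_3$ we get $g_2,f_2\in\delta^5\cR$. Together with \eqref{weights}, this
shows that every term in square brackets lies in $\delta^6\cR$. Now $L_5$
gives $\ddot g_0\in\delta^5\cR$, while $L_6-2L_4$, $L_7$ and $L_8$ give
$3\ddot g_1,\ddot f_0,\ddot f_1\in\delta^6\cR$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
The series \eqref{fg} are $O(6m+2)$, so Proposition \ref{key} shows that
$f_0,f_1,g_0,g_1$ converge. By \eqref{shape} and the implicit function
theorem, the first two equations in \eqref{four} can be written as
\begin{equation}\label{ck}
(f_{zz},g_{zz})=B(z,w,f,g,f_z,g_z,\dot f,\dot g,\dot f_z,\dot g_z)
\end{equation}
with $B$ holomorphic near $0$. This system is in Cauchy--Kovalevskaya form.
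It has only one formal solution with the Cauchy data $f_0,f_1,g_0,g_1$, and
that solution converges. Hence $H=(z+f,\sigma(w,g))$ converges.
\end{proof}

\section{Analyticity of smooth mappings}

We use three standard facts. In each of them the hypersurfaces are
real-analytic and lie in $\C^2$.
\begin{enumerate}
\item[(a)] The Taylor series of a smooth CR-diffeomorphism at a point is an
invertible formal map between the two hypersurfaces \cite{ber}.
\item[(b)] A smooth CR-diffeomorphism extends holomorphically near every
Levi-nondegenerate point \cite{lewy,pinchuk}, and more generally near every
point of finite type \cite{bjt}.
\item[(c)] Let $X\subset M$ be a connected nonsingular complex curve. A
smooth CR-function on $M$ that extends holomorphically to a neighborhood of
one point of $X$ does so at every point of $X$ \cite{ht}.
\end{enumerate}
Fact (c) and the finite type case of (b) are needed only for Theorem
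\ref{propag}.

\begin{proof}[Proof of Theorem \ref{smooth}]
By (a) and Theorem \ref{formal}, the Taylor series of the map at $p=0$
converges to a biholomorphism taking $M$ to $M^*$. Composing with its
inverse, we obtain a smooth CR-automorphism $H=(F,G)$ of the germ $(M,0)$
such that $H-\id$ is flat at $0$. We show that $H=\id$.

By (b), $H$ extends holomorphically near each point of $M\setminus X$ close
to $0$. Along $M$, the partial derivatives of this extension are obtained by
applying to $H$ the complex vector fields dual to $dz,dw$ in the coframe
$dz,dw,d\bar z$ of $M$. These vector fields are smooth across $X$. So every
partial derivative of $H-\id$, evaluated at $(0,u)$, extends to a smooth
function of $u\in\mathbb R$ that is flat at $0$. Division by a power of $u$
preserves this property. Consequently \eqref{fg} defines holomorphic
functions $f,g$ near $(0,u)$ for small $u\ne0$, and $f_k(u),g_k(u)$ are
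smooth and flat at $0$.

For such $u$, the identity \eqref{mapeq} holds near $(z,\chi,\tau)=(0,0,u)$,
with $\Theta^*=\Theta$. So \eqref{rule} holds near $(z,w,\zeta)=(0,u,0)$,
with $\Psi^*=\Psi$. Therefore \eqref{eight} and \eqref{ck} hold as well, with
all $E^l$ equal to $0$. By Proposition \ref{key}, the functions
$f_0,f_1,g_0,g_1$ are analytic at $0$. Being flat, they vanish near $0$.

Thus, near $(0,u)$, the pair $(f,g)$ is a holomorphic solution of \eqref{ck}
with zero Cauchy data. So is $(0,0)$, because $E^0=E^1=0$. By uniqueness,
$H=\id$ near $(0,u)$ for all small $u\ne0$. Now take the neighborhood
$\{|z|<\varepsilon,\ |u|<\varepsilon\}$ of $0$ in $M$, with $\varepsilon$
small. Its two halves $\{\pm u>0\}$ are connected and $H$ is real-analytic on
each, so $H=\id$ on both. By continuity $H=\id$ on the whole neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{propag}]
The map is analytic at one point of $X$ by Theorem \ref{smooth}, and hence at
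every point of $X$ by (c). The other points of $M\cap U$ are of finite type,
and (b) applies to them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ber} M.~S. Baouendi, P. Ebenfelt and L.~P. Rothschild,
\emph{Real submanifolds in complex space and their mappings},
Princeton University Press, 1999.

\bibitem{bjt} M.~S. Baouendi, H. Jacobowitz and F. Treves,
\emph{On the analyticity of CR mappings},
Ann. of Math. \textbf{122} (1985), 365--400.

\bibitem{eb} P. Ebenfelt,
\emph{On the analyticity of CR mappings between nonminimal hypersurfaces},
Math. Ann. \textbf{322} (2002), 583--602; arXiv:math/0009010.

\bibitem{ekl} P. Ebenfelt, I. Kossovskiy and B. Lamel,
\emph{The equivalence theory for infinite type hypersurfaces in $\C^2$},
arXiv:1811.01649.

\bibitem{source} P. Ebenfelt, I. Kossovskiy and B. Lamel,
\emph{Regularity of CR-mappings between Fuchsian type hypersurfaces in
$\C^2$}, arXiv:2002.11527.

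\bibitem{gg} R.~R. Gontsov and I.~V. Goryuchkina,
\emph{An analytic proof of the Malgrange--Sibuya theorem on the convergence
of formal solutions of an ODE}, arXiv:1311.6416.

\bibitem{ht} N. Hanges and F. Treves,
\emph{Propagation of holomorphic extendability of CR functions},
Math. Ann. \textbf{263} (1983), 157--177.

\bibitem{jl} R. Juhlin and B. Lamel,
\emph{On maps between nonminimal hypersurfaces},
Math. Z. \textbf{273} (2013), 515--537.

\bibitem{nonanalytic} I. Kossovskiy and B. Lamel,
\emph{On the analyticity of CR-diffeomorphisms}, arXiv:1408.6711.

\bibitem{analytic} I. Kossovskiy and B. Lamel,
\emph{New extension phenomena for solutions of tangential Cauchy--Riemann
equations}, arXiv:1507.06151.

\bibitem{kls} I. Kossovskiy, B. Lamel and L. Stolovitch,
\emph{Equivalence of Cauchy--Riemann manifolds and multisummability theory},
arXiv:1612.05020.

\bibitem{ks} I. Kossovskiy and R. Shafikov,
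\emph{Analytic differential equations and spherical real hypersurfaces},
arXiv:1401.4724.

\bibitem{divergence} I. Kossovskiy and R. Shafikov,
\emph{Divergent CR-equivalences and meromorphic differential equations},
J. Eur. Math. Soc. \textbf{18} (2016), 2785--2819.

\bibitem{lewy} H. Lewy,
\emph{On the boundary behavior of holomorphic mappings},
Accad. Naz. Lincei \textbf{35} (1977), 1--8.

\bibitem{malgrange} B. Malgrange,
\emph{Sur le th\'eor\`eme de Maillet},
Asymptotic Anal. \textbf{2} (1989), 1--4.

\bibitem{pinchuk} S.~I. Pinchuk,
\emph{On the analytic continuation of holomorphic mappings},
Math. USSR-Sb. \textbf{27} (1975), 375--392.

\end{thebibliography}

\end{document}
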